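\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Sharp Nodal Measure Bounds for Free Plates and Polyharmonic Boundary Value Problems on Smooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study real solutions of $(-\Delta)^mu=\lambda u$ on a bounded smooth domain in $\R^n$ under general elliptic boundary conditions. We prove that the nodal set has measure at most $C(1+\lambda^{1/2m})$. This holds for every elliptic boundary condition when $n=2$, and in higher dimensions whenever the modulus of the Lopatinskii determinant is independent of direction. A matching lower bound holds when there are no rapidly decaying edge waves. In particular, the Chladni figures of a smooth free plate have length comparable to $\lambda^{1/4}$ at high frequency. The upper bound rests on a boundary doubling inequality, which also gives strong unique continuation at the boundary for the same boundary conditions. An explicit example shows that, for $n\ge3$, ellipticity alone does not imply this property.
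\end{abstract}

\section{Introduction and precise statements}\label{s:intro}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected $C^\infty$ domain with inward unit normal $\nu$. Fix $m\ge1$ and boundary operators
\[
 \B_i=\sum_{|\alpha|\le m_i}b_{i\alpha}(x)\partial^\alpha,\qquad b_{i\alpha}\in C^\infty(\partial\Omega),\qquad 1\le i\le m.
\]
The orders $m_i$ are arbitrary and may differ between boundary components. We consider solutions $u\in C^\infty(\overline\Omega)$ of
\begin{equation}\label{problem}
 (-\Delta)^mu=\lambda u\quad\text{in }\Omega,\qquad \B_1u=\dots=\B_mu=0\quad\text{on }\partial\Omega,
\end{equation}
with $\lambda\ge0$. Self-adjointness is not assumed. Put
\[
 k=\lambda^{1/2m},\qquad K=1+k,\qquad \Z(u)=\{x\in\Omega:u(x)=0\}.
\]

At $x\in\partial\Omega$ use orthonormal coordinates $y=(y',t)$ with $t$ in the direction $\nu(x)$. Let $B_x=(B_{x,i}(\partial',\partial_t))_i$ be the principal parts of the $\B_i$, frozen at $x$. The Lopatinskii matrix and its determinant are the polynomials
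\begin{equation}\label{lop}
 \mathsf L_x(\xi,\zeta)=\Bigl(B_{x,i}\bigl(t^je^{\mathrm i\xi\cdot y'-\zeta t}\bigr)\big|_{y=0}\Bigr)_{1\le i\le m,\ 0\le j<m},
 \qquad \mathsf D_x=\det\mathsf L_x .
\end{equation}
We always assume that the boundary conditions are \emph{elliptic}: $\mathsf D_x(\xi,1)\ne0$ for all $x$ and all unit vectors $\xi\in\R^{n-1}$. This is the usual Lopatinskii--Shapiro condition. We call them \emph{isotropic} if
\begin{equation}\label{iso}
 \xi\mapsto|\mathsf D_x(\xi,1)|\ \text{ is locally constant on }\{|\xi|=1\}\ \text{ for each }x\in\partial\Omega.
\end{equation}
For $n=2$ this is no restriction. In any dimension it holds when the principal parts are polynomials in $\partial_\nu$ and $\Delta$, with coefficients that may depend on $x$.

The lower bound uses a different condition. For $m\ge2$ we say that there are \emph{no fast edge waves} if, for some $0<\gamma<\sin(\pi/m)$, the problem
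\begin{equation}\label{edge}
 (|\xi|^2-\partial_t^2)^mv=v\ \ (t>0),\qquad B_x(\mathrm i\xi,\partial_t)v(0)=0,\qquad v=O(e^{-\gamma t})
\end{equation}
has only the zero solution for every $x\in\partial\Omega$ and $\xi\in\R^{n-1}$.

\begin{theorem}[Sharp nodal bounds]\label{t:nodal}
There are $c,C,k_0>0$, depending only on $\Omega$, $m$ and the $\B_i$, such that every real nonzero solution of \eqref{problem} has the following properties.
\begin{enumerate}
\item[(a)] If the boundary conditions are isotropic, in particular if $n=2$, then $\HH^{n-1}(\Z(u))\le CK$.
\item[(b)] If there are no fast edge waves and $k\ge k_0$, then $\HH^{n-1}(\Z(u))\ge ck$.
\end{enumerate}
\end{theorem}

The plates in Chladni's experiments have a free edge. For a plate with Poisson ratio $\sigma$, the bending moment and the effective shear force are
\[
 \mathcal Mu=(1-\sigma)D^2u(\nu,\nu)+\sigma\Delta u,\qquad
 \mathcal Vu=\partial_\nu\Delta u+(1-\sigma)\operatorname{div}_{\partial\Omega}\bigl((D^2u\,\nu)_{\rm tan}\bigr).
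\]
The edge is free if $\mathcal Mu=\mathcal Vu=0$, supported if $u=\mathcal Mu=0$, sliding if $\partial_\nu u=\mathcal Vu=0$, and clamped if $u=\partial_\nu u=0$. The range of $\sigma$ below contains all isotropic materials.

\begin{corollary}[Chladni figures and polyharmonic eigenfunctions]\label{c:plates}
For large $\lambda$, real nonzero eigenfunctions satisfy
\[
 c\lambda^{1/2m}\le\HH^{n-1}(\Z(u))\le C\lambda^{1/2m}
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] $m=2$, $-1\le\sigma\le\frac12$, and each boundary component is free, supported, sliding or clamped.
\item[(b)] $m\ge2$, and each component carries either the Dirichlet conditions $\partial_\nu^ju=0$ or the Navier conditions $\Delta^ju=0$, $0\le j<m$.
\end{enumerate}
\end{corollary}

The upper bound follows from a local growth theorem. It allows complex-valued solutions and lower-order terms:
\begin{equation}\label{local}
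 (-\Delta)^mu+\sum_{|\alpha|\le3m/2}a_\alpha\partial^\alpha u=k^{2m}u\ \text{ in }\Omega,\qquad \B_iu=0\ \text{ on }\partial\Omega,
\end{equation}
where $a_\alpha\in C^\infty(\overline\Omega)$. For $m=2$ all lower-order terms are allowed, so inhomogeneous isotropic plates are included. Write
\[
 F_x(r)=\|u\|_{L^2(B_r(x)\cap\Omega)},\qquad N(x,r)=\log_L\frac{F_x(Lr)}{F_x(r)},\qquad L=32.
\]

\begin{theorem}[Boundary doubling]\label{t:doubling}
Let the boundary conditions be isotropic. There are $r_0,C>0$, independent of $k\ge0$, with the following property. If $x\in\partial\Omega$, $R\le r_0$, and $u$ is a smooth solution of \eqref{local} on $\overline{B_{LR}(x)\cap\Omega}$ with $F_x(R)>0$, then
\begin{equation}\label{doubling}
 N(x,r)\le C\bigl[1+N(x,R)+kR\bigr],\qquad 0<r\le R.
\end{equation}
In particular, a solution that vanishes to infinite order at $x$ vanishes near $x$. A nonzero solution on all of $\overline\Omega$ satisfies $N(x,r)\le CK$ for $x\in\partial\Omega$ and $r\le r_0$.
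\end{theorem}

Thus in the plane strong unique continuation at the boundary holds for every elliptic boundary condition. In higher dimensions it does not.

\begin{proposition}[Failure without isotropy]\label{p:counter}
Let $n\ge3$ and $m\ge1$. On the flat face of a half-ball centered at $0$ there are elliptic boundary conditions, with real smooth coefficients and constant principal parts, for which $\Delta^mu=0$ has a real nonzero solution that is smooth up to the boundary and vanishes to infinite order at $0$.
\end{proposition}

We do not know whether Theorem~\ref{t:nodal}(a) can fail without \eqref{iso}, or whether the hypothesis in (b) can be dropped.

\paragraph{Relation to earlier work.}
Yau conjectured the order $\sqrt\lambda$ for nodal sets of Laplace eigenfunctions. Donnelly and Fefferman \cite{DF} proved this for analytic metrics, and Logunov \cite{Lo} proved the lower bound for smooth metrics. Counterexamples to the smooth upper bound are reported in \cite{OA}. For Euclidean domains the difficulty lies at the boundary, and Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN} overcame it for the Dirichlet Laplacian.

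For higher-order problems, Kukavica \cite{Ku} proved the sharp upper bound when the coefficients and the boundary are analytic; see also Lin--Zhu \cite{LZ} and, for piecewise analytic boundaries, Tian--Yang \cite{TY}. On smooth domains it was obtained for the clamped plate by Liu, Tian and Yang \cite{LTY}, and for clamped and Navier components by Liu and Tian \cite{LT}. Their arguments are specific to those two conditions; on Navier components \cite{LT} needs only $C^{2,\alpha}$ regularity.

A lower bound cannot be based on the usual density of zeros, since Enciso and Greilhuber \cite{EG} found high-frequency clamped modes with macroscopic zero-free disks. Kuperman, Lin and Mangoubi \cite{KLM} showed that a clamped mode is exponentially close, in the interior, to a solution of the Helmholtz equation. They asked what happens for free plates and their nodal patterns. We use the same splitting in Section~\ref{s:lower}.

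Alessandrini, Rosset and Vessella \cite{ARV} formulated strong unique continuation at the boundary for general systems of boundary operators and proved it for planar clamped plates. Doubling is known for planar clamped and supported plates \cite{MRV,MRSV}, and for the problems of \cite{LTY,LT}. We know of no such result for a free edge or for $m\ge3$. The range $|\alpha|\le3m/2$ in \eqref{local} is that of Protter's interior theorem \cite{Pr}. Le Rousseau and Zongo \cite{LRZ} proved Carleman estimates for $\Delta^2$ under general elliptic conditions, with weights whose gradient is nearly normal to the boundary. Doubling calls for nearly tangential gradients, and this is where \eqref{iso} enters.

\paragraph{Proof of the estimates.}
Section~\ref{s:weighted} shows that a suitably weighted solution has little mass in a thin boundary layer. Comparing two weights then extends an interior Carleman estimate up to the boundary, and any polynomial loss is harmless. Section~\ref{s:growth} derives doubling by matching an annular estimate with a singular estimate at a polynomially small scale. That matching is taken from \cite{LTY}, and the use of star-shaped caps goes back to \cite{KN}. The boundary subdivision follows \cite{LMNN,LTY,LT}. Section~\ref{s:global} proves the two nodal bounds and constructs the counterexample. Appendix~\ref{a:algebra} reduces every flat isotropic problem to the Dirichlet Laplacian by differential operators, and Appendix~\ref{a:model} deduces the two model estimates.

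\section{Weighted estimates and fixed-scale observation}\label{s:weighted}
Constants $c,C$ and exponents $M$ depend on the fixed problem and may change from line to line. Let $d$ be the signed distance to $\partial\Omega$, positive inside. For $x\in\partial\Omega$ let $X=X_x$ be a normal chart with $X(0)=x$, $DX(0)=I$ and $d(X(y',t))=t$. We use it only where it distorts distances by a factor at most $10/9$.

For $x\in\overline\Omega$ and $0<r\le1$, the function $u(x+r\,\cdot)$ solves a problem of the form \eqref{local}, which we call the \emph{dilate by $r$}. Its parameter is $kr$, its frozen boundary operators are unchanged, and its coefficients and charts are uniformly smooth. Put $\omega=\sum\|a_\alpha\|_\infty$. In the dilate,
\begin{equation}\label{dilate}
 \omega\le Cr^{m/2},\qquad |d''|\le Cr\quad\text{where }|d|\le c/r .
\end{equation}
All estimates below are uniform over dilates.

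The local elliptic estimates of \cite{ADN} give, for $0<h\le1$ and $hk\le1$,
\begin{equation}\label{reg}
 h^{|\alpha|}|\partial^\alpha u(x)|\le C_\alpha h^{-n/2}F_x(h),\qquad x\in\overline\Omega .
\end{equation}
By Fubini's theorem, weighted $L^2$ norms of $(h\partial)^\alpha u$ on a set are therefore bounded by the weighted norm of $u$ on its $h$-neighborhood, provided the weight varies by a bounded factor at scale $h$.

\subsection{An interior estimate}
Let $O$ be a bounded open set and let $u$ solve \eqref{local} on $\overline{O\cap\Omega}$. Let $\phi,g$ be real functions on $O$ whose derivatives of each order have fixed bounds; constants may depend on these bounds. Let $\eps>0$ be smaller than a fixed constant, and put
\[
 \kappa=hk\le1,\qquad \|u\|_{\phi,E}=\|e^{\phi/h}u\|_{L^2(E\cap\Omega)},\qquad O_\eps=\{x\in O:\dist(x,\partial O)<\eps\}.
\]
We impose on $O\cap\Omega$ the convexity conditions
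\begin{equation}\label{convex}
 \phi''+gI\ge\eps I,\qquad \phi''(\nabla\phi,\nabla\phi)-g|\nabla\phi|^2-|g|\kappa^2\ge\eps .
\end{equation}

\begin{lemma}[Interior Carleman estimate]\label{l:interior}
Assume \eqref{convex}, $h\le c\eps$ and $\omega\le c\eps^{m/2}$. Let $\Sigma$ be the set of points of $O\cap\Omega$ within distance $4h$ of $\partial(O\cap\Omega)$. Then
$\|u\|_{\phi,O}\le Ch^{-m}\|u\|_{\phi,\Sigma}$.
\end{lemma}
\begin{proof}
For $|z|=\kappa^2$ write $P_z=e^{\phi/h}(-h^2\Delta-z)e^{-\phi/h}=A+A'$, where
\[
 A=-h^2\Delta-|\nabla\phi|^2-\Re z,\qquad A'=2h\nabla\phi\cdot\nabla+h\Delta\phi-\mathrm i\Im z
\]
are symmetric and antisymmetric, respectively. Let $w\in C_c^\infty(O\cap\Omega)$. We have $\|P_zw\|^2\ge\|Aw\|^2+\langle[A,A']w,w\rangle$ and $\|Aw\|^2\ge4h\Re\langle Aw,gw\rangle-Ch^2\|w\|^2$. Integration by parts gives
\[
 \|P_zw\|^2\ge4h\int(\phi''+gI)(h\nabla w,h\nabla\bar w)
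 +4h\int\bigl[\phi''(\nabla\phi,\nabla\phi)-g|\nabla\phi|^2-g\Re z-Ch\bigr]|w|^2 ,
\]
which is at least $h\eps\|w\|^2$. Let $H^s_h$ be the Sobolev norm formed with $h\partial$. Ellipticity gives $\|w\|_{H_h^{s+2}}\le C_s(\|P_zw\|_{H_h^s}+\|w\|)$, and hence $\|w\|_{H_h^{s+2}}\le C_s(h\eps)^{-1/2}\|P_zw\|_{H_h^s}$. Applying this to the $m$ roots of $z^m=\kappa^{2m}$ yields
\[
 \|w\|_{H_h^{2m}}\le C(h\eps)^{-m/2}\bigl\|e^{\phi/h}h^{2m}\bigl((-\Delta)^m-k^{2m}\bigr)e^{-\phi/h}w\bigr\| .
\]
Adding the terms $a_\alpha\partial^\alpha$ changes the last norm by at most $C\omega h^{m/2}\|w\|_{H^{2m}_h}$, which is absorbed. Take $w=e^{\phi/h}\chi u$, where $\chi$ vanishes within distance $2h$ of $\partial(O\cap\Omega)$, equals one beyond distance $3h$, and satisfies $|\partial^\alpha\chi|\le C_\alpha h^{-|\alpha|}$. By \eqref{reg} the commutator has norm at most $C\|u\|_{\phi,\Sigma}$.
\end{proof}

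\subsection{Removing the boundary layer}
The boundary conditions enter this section through an estimate on a half-line, proved in Appendix~\ref{a:model}. For $\xi\in\mathbb C^{n-1}$ put
$p=(\xi\cdot\xi-\partial_t^2)^m-\kappa^{2m}$.

\begin{lemma}[Half-line estimate]\label{l:halfline}
There are integers $s,M$ with the following property. Let $x\in\partial\Omega$ and $|\xi|+b\le\Xi$, and assume one of the following.
\begin{enumerate}
\item[(i)] The conditions are isotropic, $b\ge\eps$ and $\kappa\le c_\Xi\eps^M$.
\item[(ii)] There are no fast edge waves, $\xi$ is real, $\kappa=1$, and $b>\gamma$ is fixed.
\end{enumerate}
Then, for $T\ge1$ and $v\in C_c^\infty([0,\infty))$,
\[
 \|e^{bt}v\|_{L^2(0,T)}\le C_\Xi\eps^{-M}T^{2m}\Bigl(\sum_{j\le s}\|e^{bt}\partial_t^jpv\|_{L^2(0,\infty)}+|B_x(\mathrm i\xi,\partial_t)v(0)|\Bigr).
\]
\end{lemma}

\begin{proposition}[Weighted maximum principle]\label{p:max}
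Suppose that $d$ and its derivatives have fixed bounds on $O$. There are $c,M$ such that the following holds. Assume \eqref{convex}, $h\le c\eps^M$, $\omega\le c\eps^{m/2}$, and one of the following.
\begin{enumerate}
\item[(i)] The conditions are isotropic, $\kappa\le c\eps^M$, and $\partial_\nu\phi\ge\eps$ on $O\cap\partial\Omega$.
\item[(ii)] There are no fast edge waves, $\kappa=1$, and $\nabla\phi=b\nu$ on $O\cap\partial\Omega$ with a fixed $b>\gamma$.
\end{enumerate}
Then $\|u\|_{\phi,O}\le e^{\eps/h}\|u\|_{\phi,O_\eps}$.
\end{proposition}
\begin{proof}
\emph{Step 1. The layer carries little mass.} Put $T=h^{-1/(8m)}$ and $R=h^{-1/2}$. We claim that
\begin{equation}\label{layer}
 \|u\|_{\phi,(O\setminus O_\eps)\cap\{d<hT\}}\le\tfrac12\|u\|_{\phi,O}.
\end{equation}
Fix $x\in O\cap\partial\Omega$ with $\dist(x,\partial O)\ge\eps/2$. Write $\nabla\phi(x)=(a,b)$ in the coordinates $(y',t)$, and set
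\[
 U(y)=u(X_x(hy)),\qquad E=e^{a\cdot y'+bt},\qquad I=\|EU\|_{L^2(B_{3R}^+)} .
\]
Since $hR^2=1$, the weight $e^{\phi(X_x(hy))/h}$ is comparable to $e^{\phi(x)/h}E$ on $B^+_{3R}$. By \eqref{reg}, the $L^2$ norms of $E\partial^\alpha U$ on $B_{2R}^+$ and on its flat face are at most $C_\alpha I$.

The operators in the rescaled problem for $U$ differ from $(-\Delta)^m-\kappa^{2m}$ and $B_x$ by operators whose coefficients are $O(hR)=O(h^{1/2})$, together with all their derivatives. Let $W=\chi(y/R)U$, where $\chi\in C_c^\infty(B_2)$ equals one on $B_1$. Derivatives of the cutoff are also $O(h^{1/2})$. Therefore
\[
 \sum_{j\le s}\bigl\|E\partial_t^j\bigl((-\Delta)^m-\kappa^{2m}\bigr)W\bigr\|_{L^2(\R^n_+)}+\|EB_xW\|_{L^2(t=0)}\le Ch^{1/2}I .
\]
Take the Fourier transform of $e^{a\cdot y'}W$ in $y'$, with dual variable $\eta$. This replaces $\partial'$ by $\mathrm i\xi$, where $\xi=\eta+\mathrm ia$. The frequencies $|\eta|>\Xi$ contribute at most $\Xi^{-1}\|\nabla'(EW)\|\le CI/\Xi$ to the norm of $EW$. To the other frequencies apply Lemma~\ref{l:halfline}. As $T^{2m}=h^{-1/4}$, Plancherel's theorem gives
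\[
 \|EU\|_{L^2(B_R^+\cap\{t<T\})}\le\bigl(C\Xi^{-1}+C_\Xi\eps^{-M'}h^{1/4}\bigr)I,
\]
where $M'$ is the exponent in that lemma. Return to the original variables and sum the squares over a maximal $h^{1/2}/4$-separated set of such points $x$. The small patches cover the set in \eqref{layer}, and the large ones lie in $O$ and have bounded overlap. Choosing first $\Xi$ and then $c,M$ proves \eqref{layer}.

\emph{Step 2. A second weight.} The function $\psi=\phi+\eps^2d$ satisfies \eqref{convex} with $\eps/2$ in place of $\eps$. Put $\mathcal E=\|u\|_{\psi,O_\eps}$. By \eqref{layer},
\[
 \|u\|_{\phi,O}\le2\|u\|_{\phi,O\cap\{d\ge hT\}}+2\mathcal E\le2e^{-\eps^2T}\|u\|_{\psi,O}+2\mathcal E .
\]
The two weights are comparable where $0<d<4h$. So Lemma~\ref{l:interior}, applied to $\psi$, gives
\[
 \|u\|_{\psi,O}\le Ch^{-m}\bigl(\|u\|_{\phi,O}+\mathcal E\bigr).
\]
If $M\ge32m$, then $\eps^2T\ge h^{-1/(16m)}$, so $h^{-m}e^{-\eps^2T}$ is small. Combining the two inequalities gives
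\[
 \|u\|_{\phi,O}\le\|u\|_{\psi,O}\le Ch^{-m}\mathcal E\le Ch^{-m}e^{C\eps^2/h}\|u\|_{\phi,O_\eps}\le e^{\eps/h}\|u\|_{\phi,O_\eps}.\qedhere
\]
\end{proof}

\subsection{Propagation of mass}
In this subsection and in Section~\ref{s:growth} the conditions are isotropic. We use radial weights $\phi=f(\log\varrho)$, $\varrho=|y-y_0|$, on annuli of fixed size, with $f'\le-c$ and $f''>0$. The Hessian has radial eigenvalue $(f''-f')\varrho^{-2}$ and angular eigenvalue $f'\varrho^{-2}$. With $g=(f''/2-f')\varrho^{-2}$, it follows that
\begin{equation}\label{radial}
 \text{\eqref{convex} holds whenever }\ \eps+\kappa^2\le c\min f''.
\end{equation}
In a dilate by a small $r$, Taylor's formula and \eqref{dilate} give $(y_0-y)\cdot\nu(y)\ge d(y_0)-Cr$ at boundary points $y$ of the annulus. Hence
\begin{equation}\label{star}
 \partial_\nu\phi\ge c\,d(y_0)\quad\text{at these points, provided }r\le c\,d(y_0).
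\end{equation}

\begin{lemma}[Three balls with an interior center]\label{l:three}
For $0<\eta<1/2$ there are $r_\eta,C_\eta>0$ with the following property. Let $u$ solve \eqref{local}, let $r\le r_\eta$ and $d(z)\ge\eta r$, and suppose $F_z(2r)\le e^DF_z(r)$ with $D\ge0$. Then
\[
 F_z(\eta r)\ge e^{-C_\eta(1+D+kr)}F_z(r).
\]
\end{lemma}
\begin{proof}
Dilate by $r$ about $z$, and take $O=\{\eta/2<|y|<2\}$, $\phi=4/|y|$, $h=1/\tau$ and $\eps=\eps(\eta)$ small. If $d(z)\le3r$, Proposition~\ref{p:max}(i) applies by \eqref{radial} and \eqref{star}. Otherwise $O$ stays away from the boundary and Lemma~\ref{l:interior} suffices. In both cases
\[
 F_z(r)\le e^{C_\eta\tau}F_z(\eta r)+e^{-\tau}F_z(2r)\qquad\text{for }\tau\ge C_\eta(1+kr).
\]
Take $\tau=C_\eta(1+kr)+D+1$ and absorb the last term.
\end{proof}

\begin{lemma}[Mass on fixed balls]\label{l:seeds}
If $u$ solves \eqref{local} on $\overline\Omega$, then $F_x(\rho)\ge e^{-C_\rho K}\|u\|_{L^2(\Omega)}$ for all $x\in\overline\Omega$ and $\rho>0$.
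\end{lemma}
\begin{proof}
Normalize $\|u\|_2=1$ and fix a small $r\le\rho/2$. The set $\{d\ge r/2\}$ is connected; choose a finite $r/8$-net in it. The balls $B_r(z)$ about the net points cover $\overline\Omega$, so one of them has $F_z(r)\ge c$. By Lemma~\ref{l:three}, a bound $F_z(r)\ge e^{-CK}$ implies $F_z(r/4)\ge e^{-C'K}$, and hence $F_{z'}(r)\ge e^{-C'K}$ when $|z-z'|\le r/2$. A bounded number of such steps reaches every net point. Each $B_\rho(x)$ contains one of the balls $B_r(z)$.
\end{proof}

\subsection{Counting zeros away from the boundary}
\begin{lemma}[Analytic nodal estimate]\label{l:analytic}
There is $C_0=C_0(n,m)$ such that, if $u\not\equiv0$ is real and $(-\Delta)^mu=k^{2m}u$ in $B_{C_0s}(z)\subset\Omega$, then
\[
 \HH^{n-1}(\Z(u)\cap B_s(z))\le Cs^{n-1}\Bigl(1+ks+\log\frac{F_z(C_0s)}{F_z(s)}\Bigr).
\]
\end{lemma}
\begin{proof}
We use the counting theorem of Donnelly and Fefferman \cite[Section~6]{DF}: there is $C_1(n)$ such that a nonzero function $H$, holomorphic on the complex ball of radius $C_1s$ about $z$ and real on $\R^n$, has nodal measure at most $Cs^{n-1}\log(2\sup|H|/\sup_{B_s(z)}|H|)$ in $B_s(z)$. The function $\exp(\mathrm ie^{\mathrm i\pi/2m}kt)u(x)$ is annihilated by the elliptic operator $(-\Delta_x)^m+(-\partial_t^2)^m$. If $C_0$ is large, analytic regularity \cite{MN} extends $u$ to that complex ball, with
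\begin{equation}\label{holo}
 |u|\le Cs^{-n/2}e^{Cks}F_z(C_0s).
\end{equation}
Since $\sup_{B_s(z)}|u|\ge cs^{-n/2}F_z(s)$, the lemma follows.
\end{proof}

\section{Growth estimates at the boundary}\label{s:growth}
\subsection{Local doubling}
Fix $x\in\partial\Omega$ and write $F=F_x$ and $N(r)=N(x,r)$.

\begin{lemma}[One change of scale]\label{l:step}
If $0<\theta\le c$, $r\le c\theta$ and $F(r)>0$, then $F(r/L)>0$ and
\[
 N(r/L)\le(1+C\theta)\max\bigl\{N(r),\,C\theta^{-M}(1+kr)\bigr\}.
\]
\end{lemma}
\begin{proof}
Dilate by $r$ about $x$. Put $y_0=\theta\nu(x)$ and
\[
 O=\{L^{-1}-2\theta<|y-y_0|<L-\theta\},\qquad f(s)=-s+\theta s^2,\qquad \eps=c\theta,\qquad h=1/\tau .
\]
By \eqref{dilate}, \eqref{radial} and \eqref{star}, Proposition~\ref{p:max}(i) applies when $\tau\ge C\theta^{-M}(1+kr)$. The inner part of $O_\eps$ lies in $B_{1/L}$, and there $\phi\le\log L+C\theta$. The outer part lies in $B_L$, and there $\phi\le-\log L+C\theta$. Also $\phi\ge-\theta$ on $B_1\cap O$, and $B_1\setminus O\subset B_{1/L}$. Thus
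\[
 F(r)\le e^{C\theta\tau}\bigl(L^\tau F(r/L)+L^{-\tau}F(Lr)\bigr).
\]
Take $\tau=\max\{(1+C'\theta)N(r),C\theta^{-M}(1+kr)\}$ with $C'$ large. The contribution of the second term is then at most $F(r)/2$.
\end{proof}

Iterating this lemma lets the index grow like a power of $\log(1/r)$. To stop that growth we use a singular weight. For $f\in C_c^\infty(\overline{\R^n_+}\setminus\{0\})$ put
\[
 [f]_{s,\tau}=\sum_{|\alpha|\le s}\bigl\||y|^{|\alpha|-\tau-n/2}\partial^\alpha f\bigr\|_{L^2(\R^n_+)} .
\]
Let $\langle f\rangle_{s,\tau}$ be the same norm for the restriction of $f$ to $\R^{n-1}$, with $n-1$ in place of $n$. The next lemma is proved in Appendix~\ref{a:model}.

\begin{lemma}[Half-space estimate]\label{l:flat}
There are $s,M,C$ such that, for $\tau\in\mathbb N+\frac12$ and $w\in C_c^\infty(\overline{\R^n_+}\setminus\{0\})$,
\[
 [w]_{0,\tau}\le C\tau^M\Bigl([\Delta^mw]_{s,\tau-2m}+\sum_i\langle B_{x,i}w\rangle_{s,\tau-m_i}\Bigr).
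\]
\end{lemma}

\begin{lemma}[All smaller scales]\label{l:small}
There are $\tau_0,M$ such that, if $\tau\in\mathbb N+\frac12$, $\tau\ge\tau_0+5N(r/L)$ and $Kr\le\tau^{-M}$, then $N(\rho)\le C\tau$ for $0<\rho\le r/L$.
\end{lemma}
\begin{proof}
Put $\beta=\tau+n/2$ and $U=u\circ X_x$. Let $\chi$ be a cutoff equal to one on $\{\rho/2\le|y|\le r/4\}$, supported in $\{\rho/4\le|y|\le r/2\}$, with $|\partial^\alpha\chi|\le C_\alpha|y|^{-|\alpha|}$. Let $I$ be the $L^2$ norm of $|y|^{-\beta}U$ on the half-annulus $\{\rho/5<|y|<3r/5\}$. Let $I_0$ be its norm on the union of $\{\rho/5<|y|<3\rho/5\}$ and $\{r/5<|y|<3r/5\}$.

The equation takes the form $\Delta^mU=\sum_{|\alpha|\le2m}e_\alpha\partial^\alpha U$, with
\[
 |\partial^{\alpha'}e_\alpha|\le C_{\alpha'}Kr\,|y|^{|\alpha|-2m-|\alpha'|}\qquad(|y|\le r).
\]
The boundary conditions express $B_{x,i}U$ in the same way, with $m_i$ in place of $2m$. By \eqref{reg} with $h=|y|/\tau$, each derivative of $U$, and each passage to the boundary, costs a power of $\tau$ in the weighted norms. It enlarges the annuli only by factors $1\pm2/\tau$. Lemma~\ref{l:flat} for $\chi U$ therefore gives
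\[
 I\le[\chi U]_{0,\tau}+I_0\le C\tau^{M'}(Kr\,I+I_0).
\]
For $M>M'$ and large $\tau_0$ the first term is absorbed. Moreover $I_0\le C5^\beta(\rho^{-\beta}F(\rho)+r^{-\beta}F(r))$, and $F(s)\le F(\rho)+C(2s)^\beta I$ for $\rho\le s\le r/8$. Increasing $\tau_0$, we obtain
\begin{equation}\label{threeradii}
 s^{-\beta}F(s)\le16^\beta\bigl(\rho^{-\beta}F(\rho)+r^{-\beta}F(r)\bigr),\qquad \rho\le s\le r;
\end{equation}
for $s\ge r/8$ this is trivial. At $s=r/L$ the left side is at least $2\cdot16^\beta r^{-\beta}F(r)$, because $\beta\ge1+5N(r/L)$. Hence $r^{-\beta}F(r)\le\rho^{-\beta}F(\rho)$. Now \eqref{threeradii} at $s=L\rho$ gives $F(L\rho)\le2(16L)^\beta F(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:doubling}]
Let $M$ be an exponent that works in both Lemma~\ref{l:step} and Lemma~\ref{l:small}. Put
\[
 D=1+N(R)+kR,\qquad r_j=L^{-j}R,\qquad \theta_j=c(1+j)^{-2}.
\]
If $r_0$ is small, Lemma~\ref{l:step} applies to $(r_j,\theta_j)$ for every $j\ge0$. The product $\prod(1+C\theta_j)$ converges, and $(1+j)^{2M}L^{-j}$ is bounded. Induction gives
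\begin{equation}\label{polylog}
 N(r_j)\le C(D+j^{2M}).
\end{equation}
Take $J=\lceil A\log(2D)\rceil$, and let $\tau$ be the least half-integer above $\tau_0+5N(r_J)$. Then $\tau\le CDJ^{2M}$ and $Kr_{J-1}\le DL^{1-J}$. A fixed large $A$ therefore ensures $Kr_{J-1}\le\tau^{-M}$. With this $A$ we have $J^{2M}\le CD$, so $\tau\le CD$ by \eqref{polylog}. Lemma~\ref{l:small} gives \eqref{doubling} for $r\le r_J$. If $r_{j+1}<r\le r_j$ with $j<J$, then $N(r)\le N(r_j)+N(r_{j+1})\le CD$.

Iterating \eqref{doubling} bounds $F(r)$ below by a power of $r$, which gives the unique continuation statement. For a global solution, Lemma~\ref{l:seeds} gives $N(x,r_0)\le CK$.
\end{proof}

\subsection{Boundary cubes and child estimates}
Let $u$ be a real nonzero solution of \eqref{problem}. Fix a normal chart $X$. For a small closed cube $Q\subset\R^{n-1}$ of side $\ell$, let $x_Q\in\partial\Omega$ be the image of its center, and put
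\begin{gather*}
 W(Q)=X(Q\times(0,\ell]),\qquad \mu(Q)=k\ell,\\
 N(Q)=\sup\{N(x,r):x\in X(Q\times\{0\}),\ 0<r\le n\ell\}.
\end{gather*}
Then $W(Q)\subset B_{n\ell}(x_Q)$. The index $N(Q)$ is at most $CK$ and does not increase on subcubes. The children of $Q$ are its $A^{n-1}$ congruent subcubes, for an integer $A$ fixed in Lemma~\ref{l:high}. In the following lemmas $\ell$ is below a threshold that is independent of $u$ and $k$ and is chosen last.

\begin{lemma}[Bands]\label{l:band}
For each $0<\delta<1$,
\[
 \HH^{n-1}\bigl(\Z(u)\cap W(Q)\cap\{d\ge\delta\ell\}\bigr)\le C_\delta\bigl(1+N(Q)+\mu(Q)\bigr)\ell^{n-1}.
\]
\end{lemma}
\begin{proof}
Cover the band by at most $C_\delta$ balls $B_s(z)$ centered in it, with $s=\delta\ell/C_0$. For $r=2n\ell$ we have $B_{n\ell}(x_Q)\subset B_r(z)$ and $B_{2r}(z)\subset B_{5n\ell}(x_Q)$. Hence $F_z(2r)\le L^{N(Q)}F_z(r)$. Apply Lemma~\ref{l:three} with $\eta=s/r$, and then Lemma~\ref{l:analytic}.
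\end{proof}

\begin{lemma}[A child with half the index]\label{l:high}
There are $A\ge2$ and $M_1\ge1$ such that, if $N(Q)>M_1(1+\mu(Q))$, some child $q$ has $N(q)\le N(Q)/2$.
\end{lemma}
\begin{proof}
Dilate so that $\ell=1$, and write $N=N(Q)$, $\mu=\mu(Q)$. Normalize $F_{x_Q}(8n)=1$, so that $F_{x_Q}(1/16)\ge e^{-C_2N}$.

Suppose each child $q$ has a boundary point $x$ and a radius $r\le n/A$ with $N(x,r)>N/2$. If $M_1$ is large, \eqref{doubling} gives $N(x,R)\ge cN$ for $n/A\le R\le1$, with $c$ independent of $A$. Telescoping yields $F_x(2n/A)\le(C/A)^{cN}$. This ball contains $W(q)$, so
\[
 \|u\|_{L^2(W(Q)\cap\{d\le1/A\})}\le A^n(C/A)^{cN}.
\]
Put $y_0=x_Q-\nu(x_Q)/16$. Apply Lemma~\ref{l:interior} with $O=\{1/32<|y-y_0|<1/4\}$, $\phi=1/|y-y_0|$ and $h=1/\tau$, where $\tau\ge C(A+\mu)$. The set $O\cap\Omega$ lies in $W(Q)$, and $\phi\le16$ on it. We have $\phi\ge8$ on $B_{1/16}(x_Q)\cap\Omega$, while $\Sigma\subset\{d\le1/A\}\cup\{\phi\le5\}$. Consequently
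\[
 e^{-C_2N}\le e^{9\tau}A^n(C/A)^{cN}+e^{-2\tau}.
\]
Fix $A$ with $(C/A)^c\le e^{-12C_2}$. For large $M_1$ the choice $\tau=C_2N$ is admissible and gives a contradiction.
\end{proof}

\begin{lemma}[Terminal caps]\label{l:terminal}
If $\mu(Q)\le1$ and $N(Q)\le2M_1$, then $\HH^{n-1}(\Z(u)\cap W(Q))\le C\ell^{n-1}$.
\end{lemma}
\begin{proof}
Normalize as in the preceding proof and put $U=u\circ X$. By \eqref{reg}, derivatives of each order are bounded on $B_{4n}(x_Q)\cap\overline\Omega$. Let $y\in Q\times\{0\}$. The index bound gives $F_{X(y)}(r)\ge cr^{2M_1}$ for $r\le1$. Comparing this with Taylor's formula at a small fixed radius shows that $|\nabla^jU(y)|\ge c$ for some $j\le2M_1+1$.

A nonzero homogeneous polynomial is nonzero on every vector of some orthonormal basis. By compactness there is thus a basis $e_1,\dots,e_n$ with $|\partial_{e_i}^jU(y)|\ge c$ for all $i$. These derivatives stay nonzero on a half-ball of fixed radius about $y$. By Rolle's theorem, each line parallel to an $e_i$ contains at most $j$ zeros in that half-ball. The zero set is countably $(n-1)$-rectifiable, since $u$ is analytic in $\Omega$. The area formula for the $n$ projections therefore bounds its measure there. A bounded number of these half-balls covers a layer $Q\times(0,\delta)$, and Lemma~\ref{l:band} treats the rest.
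\end{proof}

\section{Summation, the global bounds and sharpness}\label{s:global}
\subsection{The upper bound}
\begin{proof}[Proof of Theorem~\ref{t:nodal}(a)]
We sum as in \cite[Lemma~4.1]{LT}. Put $\mathcal F=1+N+\mu$. Call a cube terminal if it satisfies the hypotheses of Lemma~\ref{l:terminal}, and subdivide all other cubes.

If $N>M_1(1+\mu)$, then $N\ge\mathcal F/2$. By Lemma~\ref{l:high}, the mean of $\mathcal F$ over the children is at most $\mathcal F-N/(2A^{n-1})$. At any other nonterminal cube $\mu>1$ and $\mathcal F\le(2M_1+2)\mu$, and the mean is at most $\mathcal F-\mu/2$. Hence the sum of $\mathcal F\ell^{n-1}$ over a generation decreases geometrically.

A terminal cap has nodal measure at most $C\mathcal F\ell^{n-1}$. So does the band $W(Q)\cap\{d\ge\ell/A\}$ of a subdivided cube. These sets cover the cap of the initial cube, which therefore has nodal measure at most $CK$. Finitely many initial caps cover a collar of $\partial\Omega$. On the rest of $\Omega$ apply Lemmas~\ref{l:seeds} and~\ref{l:analytic}.
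\end{proof}

\subsection{The lower bound}\label{s:lower}
The following is a polynomial form of a result of Donnelly and Fefferman \cite[Section~5]{DF}.

\begin{lemma}[Local averages of polynomials]\label{l:average}
Fix a cube $\mathcal Q\subset\R^n$ and $a,C_1,\eta>0$. There is $C$ such that every real polynomial $P$ of degree at most $C_1k$ satisfies
\[
 \int_{[-a,a]^n}P(x+y/k)^2\,dy\le CP(x)^2
\]
for all $x\in\mathcal Q$ outside a set of measure $\eta$.
\end{lemma}
\begin{proof}
Let $G\not\equiv0$ be a real polynomial in one variable, of degree at most $2C_1k$, with zeros $z_j$. Since $\log|1+w|\le\Re w+|w|^2/2$,
\[
 \log\Bigl|\frac{G(t+s)}{G(t)}\Bigr|\le|s|\Bigl|\frac{G'(t)}{G(t)}\Bigr|+\frac{s^2}2\sum_j|t-z_j|^{-2}.
\]
The function $G'/G$ is the Hilbert transform of a measure of mass $O(k)$. By the weak $(1,1)$ inequality it is $O(k/\eta)$ outside a set of measure $\eta$. Outside the $\eta/k$-neighborhoods of the points $\Re z_j$, the last sum has integral $O(k^2/\eta)$. So it is $O(k^2/\eta^2)$ outside a set of measure $O(\eta)$. Off these sets, $\sup_{|s|\le a/k}|G(t+s)|\le C_\eta|G(t)|$.

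Now put $G_0=P^2$ and $G_i(x)=\int_{-a}^aG_{i-1}(x+se_i/k)\,ds$. These are nonnegative polynomials of degree at most $2C_1k$. Applying the one-variable bound on lines parallel to $e_i$ gives $G_i\le C_\eta G_{i-1}$ outside a subset of $\mathcal Q$ of measure $O(\eta)$. Combine the $n$ bounds and rescale $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nodal}(b)]
\emph{Step 1. Mass at a fixed depth.} Normalize $\|u\|_2=1$. Put $\gamma_m=\sin(\pi/m)$ and fix $\gamma<b<b_1<\gamma_m$. Let $g=1+\sup|d''|$, the supremum being over a fixed collar, and set
\[
 \Theta=(2g+1)/b^2,\qquad \phi=bd+\tfrac12\Theta d^2,\qquad O=\{|d|<\delta\},
\]
with a small $\delta\le(b_1-b)/\Theta$. On $O\cap\Omega$ we have $b\le|\nabla\phi|\le b_1<1$ and $\phi''(\nabla\phi,\nabla\phi)=\Theta|\nabla\phi|^2$. Thus \eqref{convex} holds with $\kappa=1$ and any $\eps\le1$. Choose $\eps$ so small that
\begin{equation}\label{gap}
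 \eps+b_1\delta<\gamma_m(\delta-2\eps).
\end{equation}
For large $k$, Proposition~\ref{p:max}(ii) with $h=1/k$ gives $\|u\|_{L^2(O\cap\Omega)}\le e^{(\eps+b_1\delta)k}\|u\|_{L^2(d>\delta-\eps)}$. So there is a point $x_*$ with
\[
 d(x_*)>\delta-\eps,\qquad |u(x_*)|\ge ce^{-(\eps+b_1\delta)k}.
\]

\emph{Step 2. The oscillating part dominates.} Write $u=\sum_{j=0}^{m-1}u_j$, where
\[
 u_j=\frac1m\sum_{l=0}^{m-1}e^{-2\pi\mathrm ijl/m}(-k^{-2}\Delta)^lu,\qquad -\Delta u_j=(ke^{\mathrm i\pi j/m})^2u_j .
\]
The function $u_0$ is real. By \eqref{reg}, each $u_j$ and its gradient are $O(k^M)$ on $\overline\Omega$. For $j\ge1$ the wave number has imaginary part at least $\gamma_mk$. Green's formula with the decaying fundamental solution then gives $|u_j|\le Ck^Me^{-\gamma_m(\delta-2\eps)k}$ on $B_\eps(x_*)$. Renormalize so that $u(x_*)=1$. By \eqref{gap} there is $\theta>0$ such that, for large $k$,
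\[
 |u-u_0|\le e^{-2\theta k},\qquad |u_0|\le e^{Ck}\qquad\text{on }B_\eps(x_*).
\]
By \eqref{holo} with $m=1$, the function $u_0$ extends to a complex ball of fixed radius with bound $e^{Ck}$. Hence some Taylor polynomial $P$, of degree at most $C_1k$, satisfies $|P-u_0|\le e^{-2\theta k}$ on $2\mathcal Q\subset B_\eps(x_*)$. Here $\mathcal Q$ is a cube of fixed size centered at $x_*$.

\emph{Step 3. Counting sign changes.} The Remez inequality of Brudnyi and Ganzburg \cite{BG} implies
\[
 \sup_{\mathcal Q}|P|\le\exp\bigl(Cs^{1/2n}\deg P\bigr)\sup_E|P|\qquad\text{if }E\subset\mathcal Q,\ |E|\ge(1-s)|\mathcal Q|,\ s\le\tfrac12 .
\]
Since $P(x_*)\ge1/2$, the set $\{x\in\mathcal Q:|P(x)|>e^{-\theta k}\}$ has measure at least a fixed $c_1>0$. Let $j_n$ be the radial solution of $\Delta v+v=0$ with $j_n(0)=1$, and fix $a>1$ with $j_n(a-1)<0$. Apply Lemma~\ref{l:average} with $\eta=c_1/2$. We obtain at least $ck^n$ points $x\in\mathcal Q$ at which its conclusion holds and $|P(x)|>e^{-\theta k}$, with the cubes $x+[-a/k,a/k]^n$ disjoint.

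At such a point, $v(y)=u_0(x+y/k)/P(x)$ solves $\Delta v+v=0$, is bounded in $L^2([-a,a]^n)$, and has $v(0)\ge1/2$. Its mean on the sphere of radius $a-1$ is $v(0)j_n(a-1)\le-c$. The interior gradient estimate gives two balls of a fixed radius in $[-a,a]^n$ on which $v\ge c$ and $v\le-c$. The function $u(x+y/k)/P(x)$ differs from $v$ by at most $e^{-\theta k}$, so it vanishes on every segment joining the two balls. Projecting along the line of centers shows that the cube about $x$ contains nodal measure at least $ck^{1-n}$. Summing over the cubes completes the proof.
\end{proof}

\subsection{The classical edge conditions}
\begin{proof}[Proof of Corollary~\ref{c:plates}]
All the principal parts are polynomials in $\partial_t$ and the tangential Laplacian $\Delta'$, so \eqref{iso} holds. It remains to check ellipticity and the absence of fast edge waves. Put $\rho=|\xi|^2$. Both properties concern exponentially decaying solutions of $(\rho-\partial_t^2)^mv=\kappa^{2m}v$, with $\kappa=0$ and $\kappa=1$ respectively.

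At most $m$ characteristic roots have negative real part. A decaying solution thus satisfies an equation of order at most $m$, and it vanishes if its Dirichlet data do. The Navier and supported conditions make the even derivatives of order below $2m$ vanish at $0$. The sliding conditions do the same for the odd derivatives. Then $v$ extends to an odd or even solution that decays at both ends of $\R$, so $v=0$.

For a free edge the conditions at $t=0$ are
\[
 v''-\sigma\rho v=0,\qquad v'''-(2-\sigma)\rho v'=0 .
\]
For $\rho=1$ and $v=(c_0+c_1t)e^{-t}$ their determinant is $(1-\sigma)(3+\sigma)\ne0$. This is ellipticity.

Now take $\gamma=2^{-1/2}$. A solution of \eqref{edge} has the form $c_0e^{-\alpha t}+c_1e^{-\beta t}$, where $\alpha=\sqrt{\rho-1}$, $\beta=\sqrt{\rho+1}$, and $c_0=0$ unless $\rho\ge3/2$. With $Y=(1-\sigma)\rho$ the conditions read
\[
 c_0(Y-1)+c_1(Y+1)=0,\qquad \alpha c_0(Y+1)+\beta c_1(Y-1)=0 .
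\]
If $c_0=0$, then $c_1=0$. A nonzero solution therefore requires $\rho\ge3/2$ and
\[
 \frac{\rho-1}{\rho+1}=\Bigl(\frac{Y-1}{Y+1}\Bigr)^4,\qquad \frac\rho2\le Y\le2\rho .
\]
If $Y\le1$, the right side is at most $7^{-4}$ and the left side is at least $1/5$. If $Y>1$, use $2s\le\log\frac{1+s}{1-s}\le2s/(1-s^2)$. The right side is then at most $e^{-4/\rho}$ and the left side is at least $e^{-18/(5\rho)}$. Both cases are impossible, so Theorem~\ref{t:nodal} applies.
\end{proof}

\subsection{A flat solution for anisotropic conditions}
As in Alinhac's interior counterexamples \cite{Al}, we superpose flat functions with different complex characteristics. Here the sum must also be exactly harmonic, and a contour integral arranges this.

\begin{proof}[Proof of Proposition~\ref{p:counter}]
Work in $\{x_n\ge0,\ |x|\le1\}$ and let $R$ be large. For $1\le j\le n-1$ choose $j'\ne j$ in the same range. Using principal branches, define
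\begin{gather*}
 z_j(s)=e_n+\mathrm i\cos(s/R^3)\,e_j+\mathrm i\sin(s/R^3)\,e_{j'},\\
 u_j(x)=\frac1{2\pi\mathrm i}\int_{-R}^R\exp\Bigl[-\frac{(1-\mathrm is)^{1/4}}{(z_j(s)\cdot x)^{1/4}}\Bigr]\frac{ds}{s-\mathrm i}.
\end{gather*}
For real $s$ we have $z_j\cdot z_j=0$ and $\Re(z_j\cdot x)=x_n\ge0$. The quotient in the exponent thus has argument of modulus at most $\pi/4$. So $u_j$ is harmonic, smooth up to the boundary, and flat at $0$.

Call a function \emph{negligible} if each of its derivatives is $O(\exp[-c_0(R/|x|)^{1/4}])$, where $c_0>0$ is a small absolute constant. Let $\Gamma_j=\{|z_j(0)\cdot x|>|x|/R\}$. Note that $|z_j(s)-z_j(0)|\le2R^{-2}$ for complex $|s|\le R$. Outside $\Gamma_j$ we have $|z_j(s)\cdot x|\le2|x|/R$, so $u_j$ is negligible there. In $\Gamma_j$ we have $|\arg(z_j(s)\cdot x)|\le3\pi/4$, and the contour can be moved to the upper semicircle $|s|=R$. On it the quotient has argument of modulus at most $5\pi/16$ and size at least $c(R/|x|)^{1/4}$. Therefore, in $\Gamma_j$,
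\[
 u_j=f(z_j^*\cdot x)+\text{negligible},\qquad f(w)=e^{-(2/w)^{1/4}},
\]
where $z_j^*=z_j(\mathrm i)=e_n-\sinh(R^{-3})e_{j'}+\mathrm i\cosh(R^{-3})e_j$. The real vector $v_j=e_{j'}+\sinh(R^{-3})e_n$ satisfies $v_j\cdot z_j^*=0$. Hence $\partial_{v_j}u_j$ is negligible everywhere. Put
\[
 u=\Re\sum_ju_j,\qquad B_0=\partial_n\partial_{v_1}\cdots\partial_{v_{n-1}} .
\]
Then $B_0u$ is negligible.

Let $E(x)$ be the maximum of $|f(z_j^*\cdot x)|$ over the indices with $x\in\Gamma_j$. Some $j$ has $|z_j(0)\cdot x|\ge|x|/\sqrt n$, so $E\ge\exp(-C_n|x|^{-1/4})$ with $C_n$ independent of $R$. The real and imaginary parts of the matrices $z_j(0)\otimes z_j(0)$ are linearly independent. Fix $R$ so large that the same holds for $z_j^*\otimes z_j^*$ and that $c_0R^{1/4}>C_n$. Since $|f''(w)|\ge|f(w)|$ for small $w$, we obtain for small $x\ne0$
\[
 |D^2u|\ge cE,\qquad |\partial^\alpha u|\le C_\alpha|x|^{-2|\alpha|}E .
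\]
It follows that the matrix $b=-(B_0u)D^2u/|D^2u|^2$ is smooth near $0$ and flat at $0$. Define
\[
 \B_1=B_0+\sum b_{il}\partial_i\partial_l,\qquad \B_i=\Delta^{i-1}\quad(2\le i\le m).
\]
Then $u\not\equiv0$, $\Delta^mu=0$ and $\B_iu=0$. The principal part of $\B_1$ is $B_0$, which has order $n\ge3$.

To check ellipticity, let $|\xi|=1$. A decaying solution $e^{\mathrm i\xi\cdot x'}v(x_n)$ of $\Delta^mw=0$ that satisfies the conditions with $i\ge2$ is harmonic. So it is a multiple of $e^{\mathrm i\xi\cdot x'-x_n}$. On this function $B_0$ acts by the nonzero factor $-\prod_j(\mathrm i\xi_{j'}-\sinh(R^{-3}))$.
\end{proof}

\appendix
\begin{center}{\LARGE\bfseries Appendices}\end{center}

\section{Reduction to harmonic Dirichlet data}\label{a:algebra}
\noindent\textbf{Relation to the main text.}\enspace This is the only place where \eqref{iso} is used directly. Lemma~\ref{l:algebra} is the common source of Lemmas~\ref{l:halfline}(i) and~\ref{l:flat}. It replaces the explicit reflection formulas available for clamped and Navier edges.

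Let $\mathcal R$ be the ring of differential operators in $(y',t)$ whose coefficients are polynomials in $t$. Each derivative has weight $1$, and $t$ has weight $-1$. The operator $\Delta'$ commutes with all of $\mathcal R$.

\begin{lemma}[Algebraic reduction]\label{l:algebra}
Assume \eqref{iso}. There are integers $q_0,q\ge0$ and operators $S_i,Y_i,R_i,R_0\in\mathcal R$, $1\le i\le m$, such that
\begin{equation}\label{identities}
 \Delta S_i=R_i\Delta^m,\qquad S_iw|_{t=0}=(-\Delta')^{q_0}B_{x,i}w|_{t=0},\qquad (-\Delta')^q=\sum_iY_iS_i+R_0\Delta^m .
\end{equation}
These operators and identities are homogeneous in weight. The orders, degrees and coefficients are bounded uniformly in $x\in\partial\Omega$.
\end{lemma}
\begin{proof}
Write $\equiv$ for equality modulo the left ideal $\mathcal R\Delta^m$.

\emph{Step 1. An Almansi decomposition by differential operators.} If $\Delta H\equiv0$, then
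$\Delta t^jH\equiv2jt^{j-1}\partial_tH+j(j-1)t^{j-2}H$, and hence $\Delta^jt^jH\equiv2^jj!\,\partial_t^jH$. Start with $P_{m-1}=1$. Given $P_j$ with $\Delta^{j+1}P_j\equiv0$, define
\[
 G_j=\frac{\partial_t^j\Delta^jP_j}{2^jj!},\qquad P_{j-1}=(-\Delta')^jP_j-t^jG_j .
\]
Then $\Delta G_j\equiv0$ and $\Delta^jt^jG_j\equiv\partial_t^{2j}\Delta^jP_j\equiv(-\Delta')^j\Delta^jP_j$. So $\Delta^jP_{j-1}\equiv0$. The recursion ends with $P_{-1}=0$. With $H_j=(-\Delta')^{j(j-1)/2}G_j$ and $q_0=m(m-1)/2$, it gives
\begin{equation}\label{almansi}
 (-\Delta')^{q_0}=\sum_{j<m}t^jH_j,\qquad \Delta H_j\equiv0 .
\end{equation}

\emph{Step 2. The boundary operators.} Regard polynomials in $(\xi,\zeta)$ as operators through $\xi=-\mathrm i\partial'$ and $\zeta=-\partial_t$. Thus $|\xi|^2=-\Delta'$ and $\zeta^2-|\xi|^2=\Delta$. By \eqref{lop}, $B_{x,i}(t^jf)=(\mathsf L_x)_{ij}f$ on $t=0$ for every smooth $f$. Put $S_i=\sum_j(\mathsf L_x)_{ij}H_j$. The first two identities in \eqref{identities} follow from \eqref{almansi}.

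\emph{Step 3. Inversion.} The entry $(\mathsf L_x)_{ij}$ is homogeneous of degree $m_i-j$, so $\mathsf D=\mathsf D_x$ is homogeneous of some degree $e$. Let $\overline{\mathsf D}$ be the polynomial with conjugate coefficients, and put
\[
 \mathsf G(\xi,\zeta)=(\mathsf D\overline{\mathsf D})(\xi,\zeta)\,(\mathsf D\overline{\mathsf D})(-\xi,\zeta).
\]
Then $\mathsf G(\xi,1)$ equals a constant $c_x>0$ on the unit sphere. This follows from \eqref{iso} if $n\ge3$, and from symmetry if $n=2$. The degree of $\mathsf G$ is even, so $\mathsf G-c_x|\xi|^{4e}$ vanishes for both $\zeta=|\xi|$ and $\zeta=-|\xi|$. Division in $\zeta$ shows that it is a multiple of $\zeta^2-|\xi|^2$. Define the row vector
\[
 Y=c_x^{-1}(1,t,\dots,t^{m-1})\,(\mathsf G/\mathsf D)\operatorname{adj}\mathsf L_x .
\]
By \eqref{almansi},
\[
 \sum_iY_iS_i=\sum_jt^jc_x^{-1}\mathsf GH_j\equiv\sum_jt^j(-\Delta')^{2e}H_j=(-\Delta')^{2e+q_0}.
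\]
This is the third identity. Every step preserves homogeneity. The bounds are uniform because $c_x$ is continuous and positive on $\partial\Omega$.
\end{proof}

\section{The half-line and half-space estimates}\label{a:model}
\noindent\textbf{Relation to the main text.}\enspace We prove Lemma~\ref{l:halfline}, used in Proposition~\ref{p:max}, and Lemma~\ref{l:flat}, used in Lemma~\ref{l:small}. Both lose finitely many derivatives. This is harmless because they are applied only to cutoffs of solutions, for which \eqref{reg} is available.

\begin{proof}[Proof of Lemma~\ref{l:halfline}]
Constants may depend on $\Xi$, and $s$ is a large fixed integer. Write $Bv=B_x(\mathrm i\xi,\partial_t)v(0)$ and $|v|_{s,b}=\sum_{j\le s}\|e^{bt}v^{(j)}\|$, with norms in $L^2(0,\infty)$. For $w\in C_c^\infty([0,\infty))$ and $f=(\partial_t-z)w$, integration from $\infty$ or from $0$ gives
\begin{align}
 \|w\|&\le(\Re z)^{-1}\|f\|&&\text{if }\Re z>0,\label{o1}\\
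 \|w\|&\le|\Re z|^{-1}\|f\|+|\Re z|^{-1/2}|w(0)|&&\text{if }\Re z<0,\label{o2}\\
 \|w\|_{L^2(0,T)}&\le CT\bigl(\|f\|_{L^2(0,T)}+|w(0)|\bigr)&&\text{if }\Re z\le1/T.\label{o3}
\end{align}
Factor $e^{bt}pe^{-bt}$ into $2m$ first-order terms. First remove those with $\Re z>1/T$ by \eqref{o1}, and then the others by \eqref{o3}. This yields
\[
 \|e^{bt}v\|_{L^2(0,T)}\le CT^{2m}\Bigl(|pv|_{0,b}+\sum_{j<2m}|v^{(j)}(0)|\Bigr).
\]
By the Sobolev inequality it now suffices to find $b'\in[0,b]$ with
\begin{equation}\label{coercive}
 |v|_{s+2m,b'}\le\Lambda\bigl(|pv|_{s,b'}+|Bv|\bigr),\qquad\Lambda=C\eps^{-M}.
\end{equation}
Since $\pm p$ is monic with bounded coefficients, interpolation gives $|v|_{s+2m,b'}\le C(|pv|_{s,b'}+|v|_{0,b'})$. So only $|v|_{0,b'}$ has to be estimated. Moreover \eqref{coercive} survives, with $2\Lambda$ in place of $\Lambda$, a change of size $c/\Lambda$ in the coefficients of $p$ and $B$.

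\emph{Case} (i). By the last observation we may take $\kappa=0$. Then $p=(\zeta^2-\partial_t^2)^m$, where $\zeta^2=\xi\cdot\xi$ and $\Re\zeta\ge0$. If $\Re\zeta\le\eps/2$, take $b'=\eps$. The roots $\eps\pm\zeta$ of $e^{\eps t}pe^{-\eps t}$ have real part at least $\eps/2$, and \eqref{o1} gives \eqref{coercive}.

If $\Re\zeta>\eps/2$, take $b'=0$ and put $\mathcal N=|pv|_{s,0}+|Bv|$. Substitute $\mathrm i\xi$ for $\partial'$ in \eqref{identities}. The function $w=S_iv$ satisfies
\[
 w''-\zeta^2w=(-1)^mR_ipv,\qquad |w(0)|\le C|Bv|,\qquad w'(0)+\zeta w(0)=-\int_0^\infty e^{-\zeta t}(w''-\zeta^2w)\,dt .
\]
The coefficients of $R_i$ are polynomials in $t$, and $|e^{-\zeta t}|\le e^{-\eps t/2}$. Hence $|w'(0)|\le C\eps^{-M}\mathcal N$. The equation for $w$ gives the same bound for its derivatives at $0$ up to any fixed order. Differentiate the identity
\[
 \zeta^{2q}v=\sum_iY_iS_iv+(-1)^mR_0pv
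\]
at $t=0$ and use $|\zeta|\ge\eps/2$. This gives $|v^{(j)}(0)|\le C\eps^{-M}\mathcal N$ for $j<2m$. Finally \eqref{o1} and \eqref{o2}, with $z=\pm\zeta$, give $\|v\|\le C\eps^{-M}\mathcal N$.

\emph{Case} (ii). Fix $(x,\xi)$, and choose $b'\in(\gamma,b)$ so that no root of $p$ has real part $-b'$. Extend $e^{b't}pv$ to $\R$ with comparable $H^s$ norm. The Fourier transform gives $v_1$ with $pv_1=pv$ on $(0,\infty)$ and $|v_1|_{s+2m,b'}\le C|pv|_{s,b'}$. The difference $v-v_1$ lies in the finite-dimensional space of solutions of $pw=0$ with $e^{b't}w\in L^2$. These solutions are $O(e^{-\gamma t})$, so $B$ is injective on that space. This proves \eqref{coercive} at $(x,\xi)$ with some constant. Stability and compactness make the constant uniform.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:flat}]
Let $\lesssim$ allow a factor $C_s(1+|\tau|)^{M_s}$. For every $s$ and every $\tau\in\mathbb Z+\frac12$ we claim that
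\begin{equation}\label{scalar}
 \langle f\rangle_{s,\tau}\lesssim[f]_{s+1,\tau},\qquad
 \langle f\rangle_{s,\tau}\lesssim\langle\Delta'f\rangle_{s,\tau-2},\qquad
 [f]_{s,\tau}\lesssim[\Delta f]_{s,\tau-2}+\langle f\rangle_{s+2,\tau}.
\end{equation}
Use polar coordinates with $\log|y|$ as the radial variable. Up to the allowed factors, these norms are the $H^s$ norms of $|y|^{-\tau}f$ on the cylinder over a hemisphere or over its equator. The first inequality is then the trace theorem.

In dimension $n'$, the operator $|y|^{2-\tau}\Delta|y|^\tau$ acts on spherical harmonics of degree $l$ by the Fourier multiplier
\[
 (\mathrm i\eta+\tau-l)(\mathrm i\eta+\tau+l+n'-2),
\]
whose modulus is at least $1/4$. With $n'=n-1$ this gives the second inequality for $s=0$; when $n'=1$, use $l=0$ on each half-line. With $n'=n$ and the harmonics odd in $t$, it gives the third inequality for $s=0$ and zero trace. Elliptic estimates on the cylinder give all $s$. For a general trace, subtract a bounded extension of it to the cylinder. This proves \eqref{scalar}.

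An operator in $\mathcal R$ of weight $j$ and order $j_1$ is bounded from $[\cdot]_{s+j_1,\tau}$ to $[\cdot]_{s,\tau-j}$. Say that an expression in $w$ of weight $j$ is \emph{controlled} if, for each $s'$, its norm with indices $(s',\tau-j)$ is bounded by the right side of Lemma~\ref{l:flat} for suitable $s$, $M$ and $C$. All the indices $\tau-j$ are half-integers.

The first two identities in \eqref{identities} and the third inequality in \eqref{scalar} show that each $S_iw$ is controlled. By the third identity and the trace inequality, $(\Delta')^q\partial_t^jw$ is controlled on $t=0$ for $j<2m$. Applying the second inequality $q$ times shows that $\partial_t^jw$ is controlled on $t=0$. Hence so are the traces of $w,\Delta w,\dots,\Delta^{m-1}w$. Applying the third inequality successively to $\Delta^{m-1}w,\dots,\Delta w,w$ shows that $w$ is controlled.
\end{proof}

\end{document}
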